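\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\St}{\mathbb{S}^2}
\newcommand{\rp}{\mathbb{R}P^2}
\newcommand{\Dic}{\mathrm{Dic}}
\newcommand{\MCG}{\mathrm{MCG}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\SO}{\mathrm{SO}(3)}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rems}[thm]{Remarks}

\title{The virtually cyclic and maximal virtually cyclic subgroups\\ of the braid groups of the sphere and the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gon\c{c}alves and Guaschi classified the virtually cyclic subgroups of the sphere braid groups $B_n(\St)$ up to isomorphism, apart from a finite list of cases. We decide all of these cases, and we obtain the corresponding classification for the braid groups $B_n(\rp)$ of the projective plane for every $n$. As no other surface has braid groups with torsion, this determines the virtually cyclic subgroups of the braid groups of all compact surfaces.

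For both surfaces and every $n$, we also determine which of these groups occur as maximal virtually cyclic subgroups, and which of those occur in infinitely many conjugacy classes. The proof has two parts: a reduction to the mapping class groups of quotient orbifolds, and a realisation argument that uses the action on a curve graph.
\end{abstract}

\section*{Introduction and statement of the main results}

The $n$-string braid group $B_n(M)$ of a compact connected surface $M$ is the fundamental group of the space of $n$-point subsets of $M$. It is torsion free unless $M$ is $\St$ or $\rp$~\cite{vB}, so these are the only surfaces for which it can have non-cyclic virtually cyclic subgroups. \emph{We assume throughout that $M=\St$ and $n\geq 4$, or that $M=\rp$ and $n\geq 3$.} For smaller $n$, the group $B_n(M)$ is finite. The full twist $\Delta^2$ is the only element of order $2$, and there is a central extension~\cite{FM,Sc}
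\begin{equation}\label{eq:ses}
1\longrightarrow \ang{\Delta^2}\longrightarrow B_n(M)\stackrel{\varphi}{\longrightarrow}\MCG(M,n)\longrightarrow 1,
\end{equation}
where $\MCG(M,n)$ is the mapping class group of $M$ with $n$ marked points. The finite subgroups of $B_n(M)$ were classified in~\cite{GG1,GG3}. They are cyclic, dicyclic, or one of the binary polyhedral groups $T^*$, $O^*$ and $I^*$.

An infinite virtually cyclic group has a largest finite normal subgroup, which we call its \emph{radical}. The quotient by the radical is $\Z$ (\emph{Type~I}) or $\Z_2*\Z_2$ (\emph{Type~II})~\cite{W}. A virtually cyclic subgroup is \emph{maximal} if no other virtually cyclic subgroup contains it. The maximal ones, counted up to conjugacy, enter into the computation of the algebraic $K$-theory of $\Z[B_n(M)]$ by means of the Farrell--Jones conjecture~\cite{GJM,GJ}.

Gon\c{c}alves and Guaschi~\cite[Theorem~5]{GG4} determined the infinite virtually cyclic subgroups of $B_n(\St)$ up to isomorphism, except for the $44$ cases listed in Corollary~\ref{cor:open} below, and they raised the same problem for $\rp$. Guaschi, Juan-Pineda and Mill\'an-L\'opez~\cite{GJM} found the maximal virtually cyclic subgroups of $B_4(\St)$, and showed that the infinite ones fall into infinitely many conjugacy classes. For the projective plane, the pure braid groups were treated in~\cite{GG2}, and $B_3(\rp)$ in~\cite[Proposition~11]{GJ}. The recent paper~\cite{GG5} studies the conjugacy classes of the finite subgroups of $B_n(\rp)$ and some of their centralisers. To our knowledge, no classification of the virtually cyclic subgroups of $B_n(\rp)$ has appeared for $n\geq 4$, nor of the maximal ones of $B_n(\St)$ for $n\geq 5$.

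We name the groups as in~\cite{GG4}.

\begin{defn}\label{def:groups}
For $q\geq 2$, let $\Dic_{4q}=\ang{x,y\mid x^q=y^2,\ yxy^{-1}=x^{-1}}$, and let $Q_8=\Dic_8$ and $Q_{16}=\Dic_{16}$.
\begin{enumerate}
\item[(a)] Let $\rho$ be inversion on a cyclic group. For $q\geq 3$, let $\nu$ be the automorphism $x\mapsto x$, $y\mapsto xy$ of $\Dic_{4q}$. Let $\alpha$ and $\beta$ be automorphisms of $Q_8$ whose classes in $\Out(Q_8)\cong S_3$ have order $3$ and $2$ respectively. Let $\omega$ be conjugation on $T^*$ by an element of $O^*\setminus T^*$.
\item[(b)] Let $K_1$ (resp.\ $K_2$) be the amalgam $Q_{16}*_{Q_8}Q_{16}$ in which the cyclic subgroups of order $8$ of the two factors meet $Q_8$ in the same subgroup (resp.\ in different subgroups).
\item[(c)] With $j,l\geq 0$ and $\epsilon,\epsilon'\in\{0,1\}$, let
\[
\mathcal A=\{3j+4\epsilon\},\qquad \mathcal B=\{15j+6\epsilon+10\epsilon'\},\qquad \mathcal C=\{3j+4l\}=\Z_{\geq0}\setminus\{1,2,5\}.
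\]
\end{enumerate}
\end{defn}

By~\cite[Proposition~11]{GG4}, each amalgam in the tables below is determined up to isomorphism by its name, and $K_1$ and $K_2$ are the only amalgams of the form $Q_{16}*_{Q_8}Q_{16}$. In the tables, $q\geq 2$, and `same' repeats the entry to its left.

\begin{thm}\label{th:sphere}
Let $n\geq 4$, and let $V$ be an infinite virtually cyclic group whose radical has even order.
\begin{enumerate}
\item[(a)] $V$ embeds in $B_n(\St)$ if and only if it appears in Table~1 and condition \textup{(S)} holds.
\item[(b)] $V$ is isomorphic to a maximal virtually cyclic subgroup of $B_n(\St)$ if and only if it appears in Table~1 and condition \textup{(M)} holds. In this case, the maximal virtually cyclic subgroups isomorphic to $V$ form infinitely many conjugacy classes.
\end{enumerate}
\end{thm}

\begin{center}\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}\hline
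Group & (S) & (M)\\ \hline\hline
$\Z_2\times\Z$,\ \ $\Z_4*_{\Z_2}\Z_4$ & always & $n\geq5$\\ \hline
$\Z_{2q}\times\Z$ & $t\geq2$ & $t\geq3$, or $(t,i)=(2,1)$\\
$\Z_{4q}*_{\Z_{2q}}\Z_{4q}$ & $t$ even & $t\geq4$ even, or $(t,i)=(2,1)$\\
$\Z_{2q}\rtimes_\rho\Z$,\ \ $\Dic_{4q}*_{\Z_{2q}}\Dic_{4q}$ & $i\neq1$, $t\geq2$ & $i\neq1$, $t\geq3$\\
$\Z_{4q}*_{\Z_{2q}}\Dic_{4q}$ & $i\neq1$, $t$ even & $i\neq1$, $t\geq4$ even\\ \hline
$\Dic_{4q}\times\Z$ \ ($q\geq3$) & $i\neq1$, $t\geq2$ & same\\
$\Dic_{4q}\rtimes_\nu\Z$,\ \ $\Dic_{8q}*_{\Dic_{4q}}\Dic_{8q}$ \ ($q\geq3$) & $i\neq1$, $t$ even & same\\ \hline
$Q_8\times\Z$,\ \ $Q_8\rtimes_\beta\Z$,\ \ $K_1$ & $n$ even & same\\
$Q_8\rtimes_\alpha\Z$,\ \ $K_2$ & $n$ even, $n\neq6$ & same\\ \hline
$T^*\times\Z$ & $n$ even, $n\neq4,6,8,10,14$ & same\\
$T^*\rtimes_\omega\Z$,\ \ $O^**_{T^*}O^*$ & $n\equiv0,2\bmod6$, $n\neq6,8,14$ & same\\ \hline
$O^*\times\Z$ & $n\equiv0,2\bmod6$, & same\\
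 & $n\neq6,8,12,14,18,20,26$ & \\ \hline
$I^*\times\Z$ & $n\equiv0,2,12,20\bmod30$, & same\\
 & $n\neq12,20,30,32,42,50,62$ & \\ \hline
\end{tabular}

\smallskip
\textsc{Table 1.} The sphere. A condition involving $t$ means that there is $i\in\{0,1,2\}$\\ for which $t=(n-i)/q$ is an integer and the condition holds.
\end{center}

\begin{thm}\label{th:rp}
Let $n\geq 3$, and let $V$ be an infinite virtually cyclic group whose radical has even order.
\begin{enumerate}
\item[(a)] $V$ embeds in $B_n(\rp)$ if and only if it appears in Table~2 and condition \textup{(S)} holds.
\item[(b)] $V$ is isomorphic to a maximal virtually cyclic subgroup of $B_n(\rp)$ if and only if it appears in Table~2 and condition \textup{(M)} holds. The maximal virtually cyclic subgroups isomorphic to $V$ then form infinitely many conjugacy classes if and only if condition $(\infty)$ holds.
\end{enumerate}
\end{thm}

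\begin{center}\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|l|}\hline
Group & (S) & (M) & $(\infty)$\\ \hline\hline
$\Z_2\times\Z$,\ \ $\Z_4*_{\Z_2}\Z_4$ & always & same & same\\ \hline
$\Z_{2q}\times\Z$ & $s\geq3$ & $s\geq4$ & same\\
$\Z_{2q}\rtimes_\rho\Z$ & $s\geq4$ & same & same\\
$\Z_{4q}*_{\Z_{2q}}\Z_{4q}$,\ \ $\Z_{4q}*_{\Z_{2q}}\Dic_{4q}$ & $s\geq4$ even & same & same\\
$\Dic_{4q}*_{\Z_{2q}}\Dic_{4q}$ & $s\geq3$ & same & $s\geq4$\\ \hline
$\Dic_{4q}\times\Z$ \ ($q\geq3$ odd) & $s\geq4$ & $s\geq8$ & same\\
$\Dic_{4q}\rtimes_\nu\Z$ \ ($q\geq3$ odd) & $s\geq8$ & same & same\\
$\Dic_{8q}*_{\Dic_{4q}}\Dic_{8q}$ \ ($q\geq3$ odd) & $s\geq4$ & same & $s\geq8$\\ \hline
$\Dic_{4q}\times\Z$ \ ($q\geq4$ even) & $s\geq8$ & $s\geq9$ & $s\geq12$\\
$\Dic_{4q}\rtimes_\nu\Z$ \ ($q\geq4$ even) & $s\geq12$ even & same & same\\
$\Dic_{8q}*_{\Dic_{4q}}\Dic_{8q}$ \ ($q\geq4$ even) & $s\geq8$ even & same & $s\geq12$ even\\ \hline
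$Q_8\times\Z$ & $n\geq8$ & $n\geq11$ & $n\geq12$\\
$Q_8\rtimes_\beta\Z$ & $n\geq12$ & same & same\\
$K_1$ & $n\geq8$ & $n\geq9$ & $n\geq12$\\
$Q_8\rtimes_\alpha\Z$ & $n-8\in\mathcal C$ & $n-12\in\mathcal C$ & same\\
$K_2$ & $n-8\in\mathcal C$ & same & $n-12\in\mathcal C$\\ \hline
$T^*\times\Z$ & $n-12\in\mathcal A$ & $n-24\in\mathcal A$ & same\\
$T^*\rtimes_\omega\Z$ & $n-24\in\mathcal A$ & same & same\\
$O^**_{T^*}O^*$ & $n-12\in\mathcal A$ & same & $n-24\in\mathcal A$\\ \hline
$O^*\times\Z$ & $n-48\in\mathcal A$ & same & $n-72\in\mathcal A$\\ \hline
$I^*\times\Z$ & $n-120\in\mathcal B$ & same & $n-180\in\mathcal B$\\ \hline
\end{tabular}

\smallskip
\textsc{Table 2.} The projective plane. A condition involving $s$ means that there is $i\in\{0,1\}$\\ for which $s=2(n-i)/q$ is an integer and the condition holds.
\end{center}

The subgroups not covered by these theorems are easily described.

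\begin{prop}\label{prop:odd}
An infinite virtually cyclic subgroup of $B_n(M)$ whose radical has odd order is not maximal. It is isomorphic to $\Z$, $\Z_q\times\Z$ or $\Z_q\rtimes_\rho\Z$, with $q\geq3$ odd. The group $\Z$ always occurs, and the other two occur precisely when $\Z_{2q}\times\Z$ and $\Z_{2q}\rtimes_\rho\Z$ respectively do.
\end{prop}

Reading off Table~1, we settle the questions of~\cite[Remark~6]{GG4}, as well as the question about $K_2$ that follows~\cite[Proposition~11]{GG4}.

\begin{cor}\label{cor:open}
For the values of $n$ left open in~\cite{GG4}, the answers are as follows.
\begin{center}\upshape
\begin{tabular}{|l|l|l|}\hline
Group & embeds in $B_n(\St)$ for & does not embed for\\ \hline
$Q_8\rtimes_\alpha\Z$ & $10,14$ & $6$\\
$K_2$ & $14,18,26,30,38$ & $6$\\
$T^*\times\Z$ & & $6,8,10,14$\\
$T^*\rtimes_\omega\Z$ & $12,18,20,26$ & $6,8,14$\\
$O^**_{T^*}O^*$ & $12,18,20,24,26,30,32,38$ & $6,8,14$\\
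$O^*\times\Z$ & & $8,12,14,18,20,26$\\
$I^*\times\Z$ & & $12,20,30,32,42,50,62$\\ \hline
\end{tabular}
\end{center}
\end{cor}

\begin{rems}\mbox{}
\begin{enumerate}
\item[(a)] Outside of these cases, column (S) of Table~1 is the result of~\cite{GG4}.
\item[(b)] For $n=3$, column (S) of Table~2 agrees with~\cite[Proposition~11]{GJ}. We find that $\Z_4*_{\Z_2}\Z_4$ is also maximal in $B_3(\rp)$, although it is not among the maximal subgroups listed there.
\item[(c)] If (M) holds in Table~2 but $(\infty)$ fails, the maximal subgroups in question are normalisers of finite subgroups. We do not compute the exact number of their conjugacy classes.
\end{enumerate}
\end{rems}

The paper has two parts. In Part~I, we describe the normaliser of a finite subgroup in terms of a quotient orbifold, and we deduce necessary conditions for a group to occur. This description goes back to Birman and Hilden~\cite{BH} and Maclachlan and Harvey~\cite{MH}. It was used for cyclic groups by Hodgkin~\cite{Ho}, and through his work in~\cite{GG4}. In Part~II, we show that the conditions are sufficient and prove the results stated above. Our construction of maximal subgroups adapts a standard argument for groups acting on hyperbolic spaces, for which see~\cite{DGO,AMS,Hu}. The last section transfers the classification to $\MCG(M,n)$.

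\part{Generalities and reduction}

In Section~\ref{sec:rot}, we determine how a homeomorphism that normalises a finite rotation group acts on its binary lift. In Section~\ref{sec:norm}, we divide the finite subgroups into four kinds according to their normalisers. The necessary conditions are collected in Section~\ref{sec:nec}.

\section{Rotation groups and their lifts}\label{sec:rot}

Let $\HH$ be the group of homeomorphisms of $M$, required to preserve orientation if $M=\St$. We identify a homeomorphism of $\rp$ with its orientation-preserving lift to $\St$. The inclusion $\SO\subset\HH$ is a homotopy equivalence~\cite{Kn,Ha}. So the universal covering group $\widetilde\HH$ is a double cover of $\HH$, and it contains the unit quaternions $\mathbb S^3$.

Let $X\subset M$ be a set of $n$ \emph{marked points}, and let $\HH_X$ and $\widetilde\HH_X$ be its stabilisers. Set $\Gamma=\MCG(M,n)=\pi_0(\HH_X)$. The fibration $h\mapsto h(X)$ identifies $B_n(M)$ with $\pi_0(\widetilde\HH_X)$, and $\Delta^2$ with the class of $-1\in\mathbb S^3$. Lifting to the sphere embeds $B_n(\rp)$ in $B_{2n}(\St)$~\cite[Corollary~2]{GG3}, and hence embeds $\MCG(\rp,n)$ in $\MCG(\St,2n)$.

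A \emph{pair} $(F,X)$ consists of a finite subgroup $F$ of $\SO$ and an $F$-invariant $n$-point subset $X$ of $M$. The group $F$ injects into $\Gamma$, and $\varphi^{-1}(F)$ is the preimage $F^*$ of $F$ in $\mathbb S^3$. By Nielsen realisation (\cite{Ke}, and~\cite{CX} for non-orientable surfaces) and uniformisation, every finite subgroup of $\Gamma$ arises from a pair, once $X$ has been moved by an element of $\HH$. We write $C_q$ and $D_q$ for the cyclic and dihedral rotation groups of order $q$ and $2q$. Thus $C_q^*=\Z_{2q}$, $D_q^*=\Dic_{4q}$, $A_4^*=T^*$, $S_4^*=O^*$ and $A_5^*=I^*$.

The quotient $\St/F$ is a sphere with $0$, $2$ or $3$ cone points, according as $F$ is trivial, non-trivial cyclic or non-cyclic. Let $R(F)$ be the group of permutations of the cone points that preserve their orders. Every element of $R(F)$ is induced by a rotation that normalises $F$, as follows.
\begin{itemize}
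\item For $C_q$ ($q\geq2$), $D_q$ ($q\geq3$) and $A_4$, the group $R(F)$ has order $2$. Its generator is induced by a rotation in $D_q$, $D_{2q}$ and $S_4$ respectively, and a lift of this rotation acts on $F^*$ by $\rho$, $\nu$ and $\omega$ respectively.
\item The group $R(D_2)\cong S_3$ is induced by $S_4$, and gives all of $\Out(Q_8)$.
\item For $C_1$, $S_4$ and $A_5$, the group $R(F)$ is trivial.
\end{itemize}
In this way, we regard $R(F)$ as a subgroup of $\Out(F^*)$.

\begin{lem}\label{lem:outer}
Let $h\in\HH$ normalise $F$. The outer automorphism of $F^*$ given by conjugation by a lift of $h$ to $\widetilde\HH$ is the element of $R(F)$ that $h$ induces on the cone points of $\St/F$.
\end{lem}

\begin{proof}
We may work on $\St$. After composing $h$ with one of the above rotations, we may assume that the induced homeomorphism of $\St/F$ fixes each cone point. There are at most three of them, so this homeomorphism is isotopic to the identity relative to the cone points. Lifting the isotopy gives a path from $h$ to an element of $F$ through homeomorphisms that normalise $F$. Lift this path to the double covering group. The resulting automorphisms of the finite group $F^*$ vary continuously, so they are constant, and the last one is inner.
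\end{proof}

\section{Normalisers of the finite subgroups}\label{sec:norm}

Fix a pair $(F,X)$. Let $N$ be the normaliser of $F$ in $\Gamma$, let $N^*=\varphi^{-1}(N)$, and let $W=N/F=N^*/F^*$. Let $O=M/F$ be the quotient orbifold. If $M=\rp$, every half-turn fixes a projective line, called its \emph{mirror}, and the mirrors project onto $\partial O$. In this case, $O$ is:
\begin{itemize}
\item a projective plane if $F=C_q$ with $q$ odd, with one cone point if $q>1$;
\item a disc with one cone point and no corner if $F=C_q$ with $q$ even;
\item a disc with one cone point and one corner if $F=A_4$, or if $F=D_q$ with $q$ odd;
\item a triangle with no cone point if $F=S_4$, $F=A_5$, or $F=D_q$ with $q$ even.
\end{itemize}
The \emph{special points} of $O$ are the cone points, the corners and the images of the marked points. The \emph{label} of a special point records the order of its stabiliser in $F$, and whether it is marked. Let $\MCG(O)$ be the group of isotopy classes of homeomorphisms of $O$ that preserve the special points and their labels, and that preserve orientation if $M=\St$.

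\begin{prop}\label{prop:lift}
Every element of $N$ is represented by an element of $\HH_X$ that normalises $F$. Lifting defines a surjection $\MCG(O)\to W$, which is an isomorphism if $M=\St$.
\end{prop}

\begin{proof}
Let $\widehat F=F$ if $M=\St$, and let $\widehat F=F\times\{\pm I\}$ if $M=\rp$. Then $\St\to O=\St/\widehat F$ is the universal orbifold covering. So label-preserving homeomorphisms and isotopies of $O$ lift to $\St$, and the lifts normalise $\widehat F$. If $M=\rp$, they commute with $-I$, which is the only involution of $\widehat F$ without fixed points. The orientation-preserving lifts thus lie in $\HH_X$, and they are unique modulo $F$. This defines the homomorphism.

Let $\gamma\in N$, viewed as a mapping class of the marked sphere, and let $h$ be its extremal quasiconformal representative. For each $f\in\widehat F$ there is $f'\in\widehat F$ such that $f'^{-1}hf$ is isotopic to $h$, and $f'=-I$ if $f=-I$. These two maps have the same dilatation, so they are equal by Teichm\"uller's uniqueness theorem~\cite[Chapter~11]{FM}. Hence $h$ belongs to $\HH_X$, normalises $F$ and descends to $O$. This proves the first statement and surjectivity. Injectivity for $M=\St$ is the theorem of Birman--Hilden and Maclachlan--Harvey~\cite{BH,MH}.
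\end{proof}

By Lemma~\ref{lem:outer} and Proposition~\ref{prop:lift}, conjugation on $F^*$ defines a homomorphism
\[
\theta\colon W\longrightarrow R(F)\subset\Out(F^*),
\]
which may be read off from $O$. If $M=\St$, then $\theta(w)$ is the permutation of the cone points. If $M=\rp$, then $\St/F$ is the orientation double cover of $O$, in which a cone point has two preimages and a corner has one. So if $O$ has a cone point, $\theta(w)\neq1$ exactly when $w$ reverses the local orientation there. If $O$ is a triangle, $\theta(w)$ is the permutation of the corners.

\begin{defn}\label{def:kinds}
Let $\kappa$ be the number of special points in the interior of $O$. The pair $(F,X)$ is:
\begin{enumerate}
\item[(a)] \emph{exceptional} if $M=\St$, $\kappa=4$, and some double transposition of the special points preserves the labels;
\item[(b)] \emph{large} if $M=\St$, $\kappa\geq4$ and it is not exceptional, or if $M=\rp$ and $\kappa\geq3$;
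\item[(c)] \emph{thin} if $O$ is a disc, $\kappa=2$, and $\partial O$ contains a special point;
\item[(d)] \emph{rigid} otherwise.
\end{enumerate}
\end{defn}

The exceptional pairs are those on the sphere for which $F$ is trivial and $n=4$, or for which $F$ is non-trivial cyclic, $X$ contains exactly two free orbits, and both or neither of the poles are marked. They correspond to Fuchsian signatures that are not finitely maximal~\cite{Si}.

For a rigid pair, $O$ is a sphere with $\kappa\leq3$, a projective plane with $\kappa\leq2$, a disc with $\kappa\leq1$, or a disc with $\kappa=2$ and no special point on its boundary. In each case $\MCG(O)$ is finite, and therefore so is $W$.

\begin{lem}\label{lem:thin}
Let $(F,X)$ be thin. Then $W\cong\MCG(O)$, and the orientation-preserving classes form an infinite cyclic subgroup $W^+$. Either $W=W^+$, or $W$ is infinite dihedral with translation subgroup $W^+$.
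\end{lem}

\begin{proof}
Let $p$ be the order of the group of rotational symmetries of the labelled circle $\partial O$. Let $p'=2$ if the two interior special points have the same label, and let $p'=1$ otherwise. An orientation-preserving class is determined by the number of turns made by the boundary and by the segment joining the interior points, up to a simultaneous full turn. These classes therefore form the group $(\frac1p\Z\times\frac1{p'}\Z)/\Z(1,1)$.

If $p'=2$, then $O$ is a triangle, and $p\in\{1,3\}$. So $p$ and $p'$ are always coprime, and this group is infinite cyclic. If some class reverses orientation, then $O$ admits a label-preserving reflection, which acts on this group by inversion. Thus $\MCG(O)$ is $\Z$ or $\Z_2*\Z_2$.

The twist along a curve parallel to $\partial O$ lifts to a multitwist along essential, pairwise non-isotopic curves of the marked sphere, which has infinite order. The kernel of $\MCG(O)\to W$ is thus a finite normal subgroup, so it is trivial.
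\end{proof}

\section{Necessity of the conditions}\label{sec:nec}

We first observe that $\theta$ determines the isomorphism class of a virtually cyclic subgroup.

\begin{lem}\label{lem:type}
Let $(F,X)$ be a pair, and let $F^*\subset V\subset N^*$.
\begin{enumerate}
\item[(a)] If $V/F^*=\ang{w}$ is infinite cyclic, then $V\cong F^*\rtimes_{\theta(w)}\Z$.
\item[(b)] Suppose that $V/F^*=\ang{w_1}*\ang{w_2}$, where $w_1$ and $w_2$ are involutions. Then $V=G_1*_{F^*}G_2$, and one of the following holds:
\begin{itemize}
\item $F=C_q$, and $G_j$ is $\Z_{4q}$ if $\theta(w_j)=1$ and is $\Dic_{4q}$ otherwise;
\item $F=D_q$, $\theta(w_j)\neq1$ and $G_j\cong\Dic_{8q}$;
\item $F=A_4$, $\theta(w_j)\neq1$ and $G_j\cong O^*$.
\end{itemize}
If $F=D_2$, then $V\cong K_1$ if $\theta(w_1)=\theta(w_2)$, and $V\cong K_2$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) holds because a semi-direct product with $\Z$ depends only on the outer class of the action. In (b), $G_j$ is the preimage of $\ang{w_j}$. It is finite, so it is isomorphic to a subgroup of $\mathbb S^3$. The inclusions of index $2$ between finite subgroups of $\mathbb S^3$ of even order are $\Z_{2q}\subset\Z_{4q}$, $\Z_{2q}\subset\Dic_{4q}$, $\Dic_{4q}\subset\Dic_{8q}$ and $T^*\subset O^*$. The outer action is trivial only for the first of these. Finally, if $F=D_2$, the transposition $\theta(w_j)$ fixes exactly one subgroup of order $4$ of $Q_8$, namely the one contained in the cyclic subgroup of order $8$ of $G_j$.
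\end{proof}

The groups that Lemma~\ref{lem:type} allows are those named in the tables. They are pairwise non-isomorphic, since the radical, the type, the factors, and the order of the image of the group in the outer automorphism group of its radical are invariants.

\begin{prop}\label{prop:nec}
Let $V$ be an infinite virtually cyclic subgroup of $B_n(M)$ that contains $\Delta^2$. Then there is a non-rigid pair $(F,X)$ such that $V$ has radical $F^*$ and $V\subset N^*$. If $V$ is of Type~II, we may also assume that a prescribed factor of $V$ is the lift of a rotation group. If $V$ is maximal, then either the pair is large, or it is thin and $V=N^*$.
\end{prop}

\begin{proof}
Apply Nielsen realisation to the image in $\Gamma$ of the radical, or of the prescribed factor. The pair is not rigid because $W$ contains the infinite group $V/F^*$. If the pair is thin, then $N^*$ is virtually cyclic by Lemma~\ref{lem:thin}, so a maximal $V$ is equal to $N^*$.

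Suppose that the pair is exceptional. The group $\MCG(\St,4)$ has a normal Klein four-subgroup that induces the double transpositions~\cite[Section~2.2.5]{FM}. By Proposition~\ref{prop:lift}, $W$ then has a non-trivial finite normal subgroup $K/F^*$. The group $VK$ is virtually cyclic, and $K\not\subset V$ because the radical of $V$ is $F^*$. So $V$ is not maximal.
\end{proof}

\part{Realisation}

We now prove a converse to Proposition~\ref{prop:nec}. Section~\ref{sec:hyp} contains a general construction of maximal virtually cyclic subgroups, which we apply to large pairs in Section~\ref{sec:large}. Thin pairs are treated in Section~\ref{sec:thin}. In Section~\ref{sec:proof}, we enumerate the pairs and obtain the tables.

\section{Maximal virtually cyclic subgroups of groups acting on hyperbolic spaces}\label{sec:hyp}

Let a group $G$ act by isometries on a geodesic Gromov hyperbolic space. We use two known facts about loxodromic elements that satisfy the weak proper discontinuity (WPD) condition of~\cite{BF}.

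\begin{enumerate}
\item[(H1)] Let $u$ be loxodromic and WPD, with quasi-axis $\Lambda$. There is a virtually cyclic subgroup $E(u)$ that contains every virtually cyclic subgroup meeting $\ang u$ non-trivially. For each $d\geq0$, the part of $g\Lambda$ within distance $d$ of $\Lambda$ has diameter bounded independently of $g\in G\setminus E(u)$. See~\cite[Proposition~6]{BF} and~\cite[Section~6.1]{DGO}.
\item[(H2)] Let $H\subset G$ be a subgroup that is not virtually cyclic and that contains a loxodromic WPD element. Then there is a largest finite subgroup $E_G(H)$ of $G$ normalised by $H$, and $H$ contains a loxodromic WPD element $u$ such that $E(u)=E_G(H)\times\ang u$. See~\cite[Section~5]{AMS}, and also~\cite[Lemmas~5.5 and~5.6]{Hu}.
\end{enumerate}

\begin{lem}\label{lem:generic}
Let $u$ be loxodromic and WPD, with $E(u)=F_0\times\ang u$ and $F_0$ finite. Define $U_m$ in one of the following two ways:
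\begin{enumerate}
\item[(a)] $U_m=\ang{F_0,u^mx}$, where $x\notin E(u)$ normalises $F_0$;
\item[(b)] $U_m=\ang{F_0,y_1,u^my_2u^{-m}}$, where $y_1,y_2\notin F_0$ normalise $F_0$, and $y_1^2,y_2^2\in F_0$.
\end{enumerate}
Then for all large $m$, $U_m$ is an infinite maximal virtually cyclic subgroup of $G$. Its elements of infinite order are loxodromic, and the minimum of their stable translation lengths tends to infinity with $m$.
\end{lem}

\begin{proof}
The quotient $U_m/F_0$ is cyclic or is generated by two involutions, so $U_m$ is virtually cyclic. In (b), $y_1$ and $y_2$ have finite order and do not belong to $F_0$, so they do not belong to $E(u)$. In both cases, therefore, $U_m\not\subset E(u)$.

Let $\Lambda$ be a $\ang u$-invariant quasi-axis, let $o\in\Lambda$, and let $I_m$ be the part of $\Lambda$ from $o$ to $u^mo$. In (a), set $g=u^mx$, and join $o$ to $go$ by $I_m$ followed by $u^m[o,xo]$. In (b), set $y=u^my_2u^{-m}$ and $g=yy_1$, and join $o$ to $go$ by
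\[
I_m,\qquad u^m[o,y_2o],\qquad yI_m\text{ reversed},\qquad y[o,y_1o].
\]
Let $\Pi_m$ be the concatenation of the $\ang g$-translates of this path. It consists of long pieces, each of which is a $U_m$-translate of $I_m$, separated by segments of bounded length.

Up to an isometry, two consecutive long pieces lie on $\Lambda$ and $z\Lambda$ and issue from $o$ and $zo$, where $z\in\{x,y_1,y_2\}$. Since $z\notin E(u)$, the Gromov product of their far endpoints at $o$ is bounded independently of $m$, by (H1). By the local-to-global principle, for large $m$, $\Pi_m$ is a quasi-geodesic with constants that do not depend on $m$. So $g$ is loxodromic, and its stable translation length tends to infinity. The elements of infinite order of $U_m$ are the $fg^j$ with $f\in F_0$ and $j\neq0$, so the last statement follows.

Let $U'\supset U_m$ be virtually cyclic, and let $e\in U'$. Then $e$ normalises a non-trivial subgroup of $\ang g$, so it preserves the pair of endpoints of $\Pi_m$. By the Morse lemma, $eI_m$ fellow-travels a subpath of $\Pi_m$, at a distance bounded independently of $m$ and $e$. Hence it fellow-travels some long piece $vI_m$, $v\in U_m$, for a length that tends to infinity with $m$, uniformly in $e$. For large $m$, (H1) gives $v^{-1}e\in E(u)$.

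If $U'\cap E(u)$ were infinite, then $U'$ would contain a non-trivial power of $u$, and so $U_m\subset U'\subset E(u)$, which is false. Thus $U'\cap E(u)$ is a finite subgroup of $F_0\times\ang u$, and it lies in $F_0$. We conclude that $e\in vF_0\subset U_m$.
\end{proof}

\section{Realisation for large pairs}\label{sec:large}

Let $(F,X)$ be large or thin. A \emph{face} is a component of the complement in $M$ of the mirrors of $F$. If $M=\St$ or $|F|$ is odd, the only face is $M$. Otherwise the faces are open discs. Each contains at least two marked points, and we view it as a subsurface by deleting a thin collar of its boundary.

The group $F$ permutes the faces transitively, and $N$ permutes their isotopy classes by Proposition~\ref{prop:lift}. Fix a face $\Phi$. For a subgroup $L$ of $\Gamma$, let $L_\Phi$ be the stabiliser in $L$ of the isotopy class of $\Phi$. Then $\Phi/F_\Phi$ is the interior $O^\circ$ of $O$.

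Let $G$ be the mapping class group of $(\Phi,X\cap\Phi)$, including the orientation-reversing classes if $\Phi$ is a disc. Let $r\colon\Gamma_\Phi\to G$ be restriction, which is the identity if $\Phi=M$. A non-trivial periodic orientation-preserving homeomorphism of a disc has only one fixed point, so $r$ is injective on finite subgroups. Set $F_0=r(F_\Phi)$.

Assume from now on in this section that the pair is large. Then $\Phi\setminus X$, or its orientation double cover if $\Phi=\rp$, is a sphere with at least four punctures. The group $G$ acts on its curve graph, which we take to be the Farey graph if there are exactly four. This graph is hyperbolic, and pseudo-Anosov elements are loxodromic and WPD~\cite{MM,BF}. Let $P$ be the kernel of $N_\Phi\to W\stackrel{\theta}{\to}R(F)$, which has finite index in $N$, and let $H=r(P)$.

\begin{lem}\label{lem:radical}
The group $H$ contains a pseudo-Anosov element, it is not virtually cyclic, and $E_G(H)=F_0$.
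\end{lem}

\begin{proof}
Consider the curves of $O^\circ$ that bound a disc containing exactly two special points. Since the pair is large, they are essential and they fill $O^\circ$. A power of the Dehn twist along each of them lifts to a non-trivial multitwist belonging to $H$. A curve with finite $H$-orbit would be fixed by powers of all of these multitwists. It would then cross none of the lifted curves, which is impossible. By Ivanov's theorem that an infinite irreducible subgroup contains a pseudo-Anosov element~\cite{Iv}, $H$ contains such an element. As $H$ also contains multitwists, it is not virtually cyclic.

Let $E=E_G(H)$. Then $F_0\subset E$, and a subgroup of finite index of $H$ centralises $E$. We distinguish two cases.

\smallskip
\emph{First case: $M=\St$.} Realise $E$ as a rotation group, and suppose that $d=[E:F]\geq2$. Let $k$ and $k'$ be the numbers of free orbits of $F$ and $E$ on $X$. Let $c$ and $c'$ be the numbers of cone points of $\St/F$ and $\St/E$. Then $k\geq dk'$ and $c\leq c'$.

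The group $\MCG(\St,l)$ has virtual cohomological dimension $\max(l-3,0)$. A subgroup of finite index of $N$ normalises $E$, so Proposition~\ref{prop:lift} gives $k'+c'\geq k+c\geq4$.
\begin{itemize}
\item If $c=c'$, then $k'\geq k\geq2k'$. So $k=0$, which contradicts $k+c\geq4$.
\item If $c=2$ and $c'=3$, then $k\geq2$ and $dk'\leq k\leq k'+1$, so $k=d=2$. Then $E$ is dihedral and exchanges the poles of $F$, and the pair is exceptional.
\item If $c=0$, then $k=n$. Either $2k'\leq n\leq k'+2$, or $E$ is non-cyclic and $4k'\leq n\leq k'+3$. In both cases $n=4$, and the pair is exceptional.
\end{itemize}
Each possibility is a contradiction, so $E=F$.

\smallskip
\emph{Second case: $M=\rp$.} Realise $E$ as a group of rotations of $\rp$, or of rotations and reflections of a disc. Suppose that it contains a half-turn of $\rp$ or a reflection of the disc. The mirror of this element defines a non-empty system of essential arcs or curves, whose isotopy class is preserved by the centraliser of the element. This is impossible, because $E$ commutes with a pseudo-Anosov element. So $E$ is cyclic, and it acts freely away from its centre of rotation.

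Since $E$ commutes with powers of the above multitwists, it preserves the set of marked points enclosed by the lifts of each of the above curves. If $F_0$ is trivial, $E$ thus preserves every two-point subset of $X\cap\Phi$. This set has at least three points, so $E$ fixes it pointwise, and $E$ is trivial. If $F_0$ is not trivial, take a curve that encloses the cone point and one other special point. We see that $E$ preserves a free $F_0$-orbit of marked points. It acts freely on this orbit, so $E=F_0$.
\end{proof}

\begin{prop}\label{prop:large}
Let $(F,X)$ be large.
\begin{enumerate}
\item[(a)] For each $w\in W$, there are infinitely many conjugacy classes of maximal virtually cyclic subgroups of $B_n(M)$ isomorphic to $F^*\rtimes_{\theta(w)}\Z$.
\item[(b)] Let $w_1,w_2\in W$ be involutions, possibly equal. Then the same holds for the amalgam that Lemma~\ref{lem:type}(b) associates to $\theta(w_1)$ and $\theta(w_2)$.
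\end{enumerate}
\end{prop}

\begin{proof}
It suffices to construct the subgroups in $\Gamma$ and to take their preimages under $\varphi$. By (H2) and Lemma~\ref{lem:radical}, there is $u\in P$ such that $r(u)$ is loxodromic and WPD, and $E(r(u))=F_0\times\ang{r(u)}$. Since $F$ is transitive on the faces, $w$, $w_1$ and $w_2$ have representatives $x$, $y_1$ and $y_2$ in $N_\Phi$.

As $H$ is not virtually cyclic, we may multiply $x$ by an element of $P$ so that $r(x)\notin E(r(u))$. This does not change its image under $\theta$. We have $y_j^2\in F_\Phi$, and $r(y_j)\notin F_0$ because $r$ is injective on $\ang{F_\Phi,y_j}$. In cases (a) and (b) respectively, set
\[
V_m=\ang{F,u^mx}\qquad\text{and}\qquad V_m=\ang{F,y_1,u^my_2u^{-m}}.
\]
By Lemma~\ref{lem:generic}, for large $m$, $U_m=r((V_m)_\Phi)$ is an infinite maximal virtually cyclic subgroup of $G$. Thus $V_m/F$ is infinite cyclic in case (a), and infinite dihedral in case (b). Since $\theta(u)=1$, Lemma~\ref{lem:type} shows that $\varphi^{-1}(V_m)$ has the required isomorphism class.

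If $\Phi=M$, then $V_m=U_m$ is maximal. So suppose that $\Phi$ is a disc, and let $V'\supset V_m$ be a virtually cyclic subgroup of $\Gamma$. Choose $g\in V_m$ of infinite order such that $\ang g$ is normal in $V'$. After replacing $g$ by a power, we may assume that it commutes with $F$ and is supported on the faces. It is pseudo-Anosov on $\Phi$, hence on every face. The faces are thus the pseudo-Anosov components of the Nielsen--Thurston decomposition of $g$, and $V'$ permutes them. Consequently $V'=F\,V'_\Phi$.

The maximality of $U_m$ gives $r(V'_\Phi)=U_m$. As this group is infinite and $V'_\Phi$ is virtually cyclic, the kernel of $r$ on $V'_\Phi$ is finite, and hence is trivial. So $V'_\Phi=(V_m)_\Phi$, and $V'=V_m$.

Finally, an element that conjugates $V_m$ to $V_{m'}$ also permutes the faces. After multiplication by an element of $F$, it preserves $\Phi$, and then its image in $G$ conjugates $U_m$ to $U_{m'}$. The translation lengths in Lemma~\ref{lem:generic} therefore show that the $V_m$ lie in infinitely many conjugacy classes.
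\end{proof}

\section{Realisation for thin pairs}\label{sec:thin}

\begin{prop}\label{prop:thin}
Let $(F,X)$ be thin. Then $N^*$ is a maximal virtually cyclic subgroup of $B_n(\rp)$. Up to isomorphism, its infinite subgroups that contain $F^*$ are as follows.
\begin{enumerate}
\item[(a)] If $|\theta(W)|=1$: only $F^*\times\Z\cong N^*$.
\item[(b)] If $|\theta(W)|=2$: the group $F^*\times\Z$, and the amalgam for which $\theta(w_1)=\theta(w_2)\neq1$. The latter is isomorphic to $N^*$.
\item[(c)] Otherwise $F=D_2$ and $\theta(W)=S_3$: the groups $Q_8\times\Z$, $Q_8\rtimes_\alpha\Z$, $K_1$ and $K_2\cong N^*$.
\end{enumerate}
\end{prop}

\begin{proof}
As $O$ is a disc, $\theta(w)$ has order $2$ exactly when $w$ reverses orientation. A labelled triangle with a symmetry of order $3$ has equal labels at its corners and equal numbers of marked points on its sides, so it also admits reflections. Hence $|\theta(W)|\neq3$. The lists now follow from Lemmas~\ref{lem:thin} and~\ref{lem:type}, by considering the infinite subgroups of $\Z$ and of $\Z_2*\Z_2$.

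Let $V'\supset N$ be a virtually cyclic subgroup of $\Gamma$, with radical $F'$. Since $F$ is the radical of $N$, we have $F\subset F'$. The group $N$ contains a non-trivial multitwist along the boundaries of the faces, and some power $z$ of it generates a normal subgroup of $V'$. Then $F'$ commutes with $z$. So $F'$ permutes the faces, $F'=F\,F'_\Phi$, and $F'_\Phi$ preserves the orientation of $\Phi$. Thus $F'_\Phi$ is realised as a cyclic group of rotations of $\Phi$.

If $F_\Phi$ is not trivial, then $X\cap\Phi$ consists of one free $F_\Phi$-orbit and perhaps the centre of $\Phi$. As $F'_\Phi$ acts freely on this orbit, $F'_\Phi=F_\Phi$. If $F_\Phi$ is trivial, then $X\cap\Phi$ has two points, and $|F'_\Phi|\leq2$. In both cases $[F':F]\leq2$, so $F'$ is a finite normal subgroup of $N$. Hence $F'=F$, the group $V'$ normalises $F$, and $V'=N$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

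An infinite virtually cyclic subgroup of $B_n(M)$ has radical of even order exactly when it contains $\Delta^2$. By Propositions~\ref{prop:nec}, \ref{prop:large} and~\ref{prop:thin}, it remains to list the non-rigid pairs and, for each of them, to find $\theta(W)$ and the values of $\theta$ on involutions. Any finite set of marked points in $M/F$ defines a pair. A label-preserving involution of $O$ lifts to a finite group that contains $F$ with index $2$, so it gives an involution of $W$.

In both proofs, $k$ denotes the number of free orbits of $F$ in $X$, and each $\epsilon_j\in\{0,1\}$ indicates whether a given cone point is marked.

\begin{proof}[Proof of Theorem~\ref{th:sphere}]
Here $\theta(W)$ is the group of label-preserving permutations of the cone points. Every transposition in $\theta(W)$ comes from an involution of $O$. Indeed, take a half-turn of $O$ that exchanges the two cone points concerned, and place the third cone point, if any, at one of its fixed points. Then place the other $k$ special points in symmetric pairs, with one at the second fixed point if $k$ is odd. In the same way, $W$ contains an involution if $F$ is trivial.

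\smallskip
\emph{The trivial group.} The pair is large if $n\geq5$, and exceptional if $n=4$.

\smallskip
\emph{The group $C_q$, $q\geq2$.} Let $i$ be the number of marked poles. Then $n=i+qk$, so $t=k$. The pair is non-rigid if and only if $k\geq2$, and it is exceptional if and only if $k=2$ and $i\neq1$. We have $\theta(W)\neq1$ if and only if $i\neq1$.

If $k$ is even, a half-turn of $O$ about the cone points gives an involution in the kernel of $\theta$. Conversely, if $V$ has a factor $\Z_{4q}$, we may assume by Proposition~\ref{prop:nec} that $X$ is invariant under $C_{2q}$, and then $k$ is even.

These two cases give column (M) and the necessity of (S) in the first five rows. They also give the sufficiency of (S), except when the pair is exceptional. For an exceptional pair, the groups concerned are realised by~\cite[Theorem~5(2)]{GG4}.

\smallskip
\emph{The non-cyclic groups.} The pair is rigid if $k=0$, and large if $k\geq1$. The orbit sizes give:
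\begin{center}\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}\hline
$F$ & $n$ & $\theta(W)$\\ \hline
$D_q$, $q\geq3$ & $i+q(\epsilon_1+\epsilon_2)+2qk$, \ $i\in\{0,2\}$ & non-trivial if and only if $\epsilon_1=\epsilon_2$\\
$D_2$ & $2(\epsilon_1+\epsilon_2+\epsilon_3)+4k$ & $S_3$ if $\epsilon_1=\epsilon_2=\epsilon_3$, of order $2$ otherwise\\
$A_4$ & $4(\epsilon_1+\epsilon_2)+6\epsilon_3+12k$ & non-trivial if and only if $\epsilon_1=\epsilon_2$\\
$S_4$ & $6\epsilon_1+8\epsilon_2+12\epsilon_3+24k$ & trivial\\
$A_5$ & $12\epsilon_1+20\epsilon_2+30\epsilon_3+60k$ & trivial\\ \hline
\end{tabular}
\end{center}
Imposing $k\geq1$ yields the remaining rows of Table~1. For example, $Q_8\rtimes_\alpha\Z$ and $K_2$ occur exactly for $n\in\{0,6\}+4k$, and $T^*\rtimes_\omega\Z$ and $O^**_{T^*}O^*$ occur exactly for $n\in\{0,6,8,14\}+12k$.

There are no thin pairs on the sphere. So every maximal subgroup comes from a large pair, and the statement about conjugacy classes follows from Proposition~\ref{prop:large}.
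\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rp}]
The group $\Gamma$ has finitely many conjugacy classes of finite subgroups~\cite{BCG}, so thin pairs account for only finitely many conjugacy classes of maximal subgroups. Hence column $(\infty)$ must list the groups that arise from large pairs. Column (M) adds the groups $N^*$ of thin pairs, and column (S) adds the other groups of Proposition~\ref{prop:thin}.

If $O$ is a disc, every element of order $2$ of $\theta(W)$ comes from a reflection of $O$, obtained by placing the interior special points on the axis. If $F$ is $C_q$ ($q\geq2$) or $D_q$ ($q\geq3$), let $i=1$ if the point of $\rp$ given by the main axis is marked, and let $i=0$ otherwise.

\smallskip
\emph{The trivial group.} The pair is large, and a half-turn whose mirror contains $X$ gives an involution of $W$. This yields the first row.

\smallskip
\emph{The group $C_q$, $q\geq2$.} Let $b$ be the number of marked points on $\partial O$, so that $b=0$ if $q$ is odd. Then $n=i+qb/2+qk$, $s=b+2k$ and $\kappa=k+1$. A large pair ($k\geq2$) exists if and only if $s\geq4$. A thin pair ($k=1$, $b\geq1$) exists if and only if $q$ is even and $s\geq3$. Note that $s=3$ forces $q$ to be even.

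There is always an involution on which $\theta$ is non-trivial. It is a reflection of the disc if $q$ is even, and a half-turn of $O=\rp$ whose mirror contains all of the special points if $q$ is odd. Thin pairs thus fall under Proposition~\ref{prop:thin}(b).

If $V$ has a factor $\Z_{4q}$, the pair must therefore be large. We may also assume that $X$ is invariant under $C_{2q}$, whose non-trivial orbits have size $q$ or $2q$. So $s\geq4$ is even. Conversely, for such an $s$, a half-turn of $O$ about the cone point gives an involution in the kernel of $\theta$. Here we take $k=2$ and $b=s-4$ if $q$ is even, and we place the $k=s/2$ other special points on the mirror of the half-turn if $q$ is odd. This yields the four rows with radical $\Z_{2q}$.

\smallskip
\emph{The groups $D_q$, $q\geq3$ odd, and $A_4$.} The disc $O$ always admits a reflection, so $|\theta(W)|=2$. The pair is thin if $k=1$, large if $k\geq2$, and rigid if $k=0$. For $D_q$, the non-free orbits other than the main axis have size $q$, so $s=2j+4k$ with $j\geq0$ arbitrary. For $A_4$, the cone point, the corner and the other boundary points give orbits of size $4$, $3$ and $6$, so $n-12k$ is an arbitrary element of $\mathcal A$. The corresponding six rows follow.

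\smallskip
In the remaining cases, $O$ is a triangle and $\theta(W)$ is its group of label-preserving symmetries. The pair is thin if $k=2$, large if $k\geq3$, and rigid otherwise.

\smallskip
\emph{The group $D_q$, $q\geq4$ even.} The two right-angled corners give orbits of size $q/2$, and points on the sides give orbits of size $q$. So $s=j+4k$, where $j$ is the number of marked right-angled corners plus twice the number of marked points on the open sides. A symmetric labelling exists if and only if $j$ is even, and an asymmetric one exists if and only if $j\geq1$. The three rows follow. In particular, $N^*\cong\Dic_{4q}\times\Z$ for some thin pair if and only if $s\geq9$.

\smallskip
\emph{The group $D_2$.} We have $n=j+4k$, where $j$ is the number of marked corners plus twice the number of marked points on the open sides. The symmetry group can be:
\begin{itemize}
\item $S_3$ if and only if $3$ divides $j$;
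\item of order $2$ if and only if $j\geq1$ (mark points on one side, and the opposite corner if $j$ is odd);
\item trivial for $j=3$ (mark a corner and a point on an adjacent side), but not for $j\leq2$.
\end{itemize}
So $\theta(W)=S_3$ is possible with $k\geq2$ (resp.\ $k\geq3$) exactly when $n-8$ (resp.\ $n-12$) belongs to $\mathcal C$. A large pair with a reflection exists for all $n\geq12$. For $n\leq11$, the non-rigid pairs are thin, with $j=n-8$. The five rows follow from Propositions~\ref{prop:large} and~\ref{prop:thin}.

\smallskip
\emph{The groups $S_4$ and $A_5$.} Here $\theta$ is trivial. For $S_4$, the corners give orbits of size $3$, $4$ and $6$, and the sides give orbits of size $12$, so $n-24k$ is an arbitrary element of $\mathcal A$. For $A_5$, the sizes are $6$, $10$, $15$ and $30$, so $n-60k$ is an arbitrary element of $\mathcal B$. This yields the last two rows.
\end{proof}

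\begin{proof}[Proof of Proposition~\ref{prop:odd}]
Such a subgroup $V$ does not contain $\Delta^2$. So it has no element of even order, and it is of Type~I. It is properly contained in the virtually cyclic subgroup $V\times\ang{\Delta^2}$, whose radical has order $2q$ with $q$ odd. By the tables, this larger group is $\Z_{2q}\times\Z$ or $\Z_{2q}\rtimes_\rho\Z$, which gives the possibilities for $V$. Conversely, these two groups contain $\Z_q\times\Z$ and $\Z_q\rtimes_\rho\Z$ respectively.
\end{proof}

\section{The virtually cyclic subgroups of the mapping class groups}

By~\eqref{eq:ses}, taking preimages under $\varphi$ is an inclusion-preserving bijection from the virtually cyclic subgroups of $\MCG(M,n)$ to those of $B_n(M)$ that contain $\Delta^2$. We thus obtain the following result, which for the sphere removes the exceptions from~\cite[Theorem~14]{GG4}.

\begin{cor}
Up to isomorphism, the infinite virtually cyclic subgroups of $\MCG(\St,n)$, $n\geq4$ (resp.\ of $\MCG(\rp,n)$, $n\geq3$), are the quotients by their unique subgroup of order $2$ of the groups in Table~1 (resp.\ Table~2) for which \textup{(S)} holds. The maximal ones are the quotients of the groups for which \textup{(M)} holds.
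\end{cor}

\end{document}
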